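\documentclass[11pt]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{axioms}[theorem]{Axioms}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\inn}{{\rm in}}
\newcommand{\out}{{\rm out}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\bk}{{\bf k}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Scattering States and Positive Probabilities for Quantum Fields\\ with Indefinite Metric and an Isolated Mass Shell}
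\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Haag--Ruelle theory does not require positivity. Every local quantum field theory with indefinite metric, a mass gap and an isolated mass shell has in- and out-states with Fock scalar products, and obeys the LSZ asymptotic condition and reduction formula for non-overlapping velocities. Multipole ghosts of any order are allowed. We then construct local fields in four dimensions with an isolated mass shell and nontrivial scattering whose metric is positive on the joint span of incoming and outgoing states, at all energies. With a unique vacuum this is achieved up to any prescribed number of particles. With a degenerate vacuum it is achieved for all particle numbers at once. Finally, we show that real polynomial transfer functions never give a nontrivial unitary scattering matrix, which answers a question of Albeverio and Gottschalk.
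\end{abstract}

{\small\noindent{\bf Keywords}: {\it indefinite metric, Haag--Ruelle theory, unitarity inequalities.}}

\section{Introduction}

Gauge fields in local, covariant gauges act on state spaces with an indefinite inner product. Axioms for such fields were given by Morchio and Strocchi \cite{MS}. The scattering theory of Haag and Ruelle \cite{Ha,Ru} is generally held to fail in this setting \cite{AG,Go1,Go2}, since its proof uses norms and since there are models whose scattering amplitudes diverge in time \cite{AGW}.

Albeverio and Gottschalk \cite{AG} therefore made the existence of the asymptotic limits an axiom, and they constructed fields obeying it for real polynomial transfer functions. Gottschalk \cite{Go2} treated dipole fields in the same way and noted that there was no general proof that the limits are free dipole fields. This leaves two questions. Can scattering theory be derived from the Morchio--Strocchi axioms? And can the scattering matrix $S$ have a probability interpretation? In positive metric, Haag--Ruelle theory yields $\|S\|\le1$ \cite{HPR}. This is equivalent to positivity of the metric on the \emph{sum} of the spaces of in- and out-states. The models of \cite{AG} are only known to be positive on each of the two spaces separately.

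We treat both questions for an isolated mass shell, which is the hypothesis of the classical theory. The work is organized as follows.

Section 2 fixes the framework.

In Section 3 we derive scattering theory from the axioms (Theorem \ref{HR}). The divergences in time turn out to come from nilpotent parts of the one-particle mass operator, and one modification of the wave operator removes them all. The mechanism is Hepp's use of non-overlapping velocities \cite{He}. We observe that its rapid estimates can replace norm convergence altogether. For dipoles our wave operator is essentially that of \cite{Go2}.

In Section 4 we construct four-dimensional models whose metric is positive on the sum of the in- and out-spaces (Theorems \ref{finite} and \ref{all}). Crossing symmetric two-particle amplitudes obeying the unitarity inequalities go back to Atkinson \cite{At}; see \cite{Ku} and the recent works \cite{GLTZ,RTWZ}. These constructions do not provide local fields. The interpolating fields of \cite{BW} have positive metric but are only weakly local. We know of no earlier local field in four dimensions with an isolated mass shell and nontrivial scattering for which $\|S\|\le1$ has been proved, even on two-particle states. Our four-point function is a box graph in Bogoliubov's formula for interacting fields, cf.\ \cite{EG,Os,St}. The passage to all particle numbers uses the boundedness of point evaluations in an indeterminate moment problem \cite{Ak}.

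Section 5 gives two obstructions. The first settles the question in Remark 4.2 of \cite{AG}. The second shows that no theory with finitely many truncated functions can improve on Theorem \ref{finite} by covering all particle numbers. Two technical proofs are placed in the appendices.

We do not obtain an exactly unitary $S$, nor positivity on local states. We also do not decide whether $\|S\|\le1$ on the whole Fock space is compatible with an isolated mass shell and a unique vacuum.

\section{Quantum fields with indefinite metric}

We consider a neutral scalar field on Minkowski space $\R^d$, $d\ge2$. Put $\omega(\bk)=(\bk^2+m^2)^{1/2}$. Let $H_m$ be the forward shell of mass $m>0$, and let $\bar V_\mu^+=\{p:p^2\ge\mu^2,\ p^0\ge0\}$. By $\cA$ we denote the Borchers algebra of terminating sequences $A=(A_n)$, $A_n\in\cS(\R^{dn})$.

\begin{axioms}[\cite{MS}, in the form of \cite{AG}]\label{ax}
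The functional $W=(W_n)$ on $\cA$ is (A1) tempered and normalized, (A2) Poincar\'e invariant, (A3) of positive energy and (A4) local. Moreover, (A5) there is a continuous Hilbert seminorm $\mathsf p$ with $|W(A^*B)|\le \mathsf p(A)\mathsf p(B)$, (A6) $W$ has the cluster property, and (A7) $W$ is Hermitian.
\end{axioms}

Let $\cN=\{A:W(BA)=0\text{ for all }B\}$. The field $\phi$ and the Poincar\'e group act on $\cD=\cA/\cN$. This space has the vacuum $\Psi_0$ and the nondegenerate inner product $\langle A,B\rangle=W(A^*B)$.

We write $W_n(x)=\int\hat W_n(k)e^{i\sum k_l\cdot x_l}dk$ and $\check A_n(k)=\int A_n(x)e^{i\sum k_l\cdot x_l}dx$. The \emph{transfer} of $A$ is the closure of the set of sums $\sum k_l$ with $k$ in the support of some $\check A_n$. For a smooth function $u$ on $\R^d$ we define $uA$ by multiplying $\check A_n$ with $u(\sum k_l)$. This induces an operator $u(P)$ on $\cD$.

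\begin{condition}\label{iso}
There are $m_0>0$ and $\epsilon>0$ with the following properties, where $U=\{p:p^0>0,\ |p^2-m^2|<\epsilon\}$.

(G) If the transfer of $A$ does not meet $\bar V^+_{m_0}$, then $A-W(A)\in\cN$.

(I) If the transfer of $A$ is a compact subset of $U\setminus H_m$, then $A\in\cN$.
\end{condition}

Property (G) is the mass gap, and (I) says that the shell is isolated. We may assume $4\epsilon<\min(m^2,mm_0)$. The \emph{one-particle space} $\cD_1$ consists of the classes of those $A$ whose transfer is a compact subset of $U$. It includes composite particles. The support of $u\mapsto u(P)\psi$, $\psi\in\cD_1$, is a compact subset of $H_m$, which we call the support of $\psi$. A representative of $\psi$ can be chosen with transfer in any neighbourhood of this set.

\begin{lemma}\label{nil}
For each $\psi\in\cD_1$ there is an $r\ge1$ with $(P^2-m^2)^r\psi=0$.
\end{lemma}

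\begin{proof}
Let $A$ represent $\psi$. By (A5), the order of the distribution $u\mapsto W(B\,(uA))$ is bounded by a number $r-1$ that does not depend on $B$. By (I) it is supported in the smooth hypersurface $H_m$. It is therefore annihilated by $(p^2-m^2)^r$.
\end{proof}

We call the shell \emph{simple} if $r=1$ always suffices. Dipole ghosts correspond to $r=2$.

We also recall the framework of \cite{AG}. Let $\chi^\pm(k)=\theta(\pm k^0)\varphi(k^2-m^2)$, where $\varphi\in C_c^\infty(-m^2,m^2)$ equals $1$ near $0$. Put $\chi_t({\rm loc},k)=1$ and
\[
\chi_t(\out,k)=\chi_{-t}(\inn,k)=\chi^+(k)e^{i(k^0-\omega)t}+\chi^-(k)e^{i(k^0+\omega)t}.
\]
The \emph{form factor functional} $F$ is the limit of $\hat W_n\prod_l\chi_{t_l}(a_l,k_l)$ as the $t_l\to+\infty$ in any order, if this limit exists. If $F$ is Poincar\'e invariant and obeys (A5), it defines fields $\phi^\inn,\phi,\phi^\out$ on one space \cite[Theorem 3.3]{AG}. We use the following criterion \cite[Theorem 2.3 and Proposition A.1]{AG}. Property (A5) holds if all $n$-point functions, or all truncated ones, are continuous for Schwartz norms in which the number of derivatives and the weight per variable do not depend on $n$.

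\section{Construction of scattering states}

Let $A$ have compact transfer in $U$ and represent $\psi$. Choose $r$ as in Lemma \ref{nil}, and define for $t\in\R$
\begin{equation}\label{wave}
A_t=w_tA,\qquad w_t(k)=e^{i\xi t}\sum_{j=0}^{r-1}\frac{(-i\xi t)^j}{j!},\qquad \xi=k^0-\omega(\bk).
\end{equation}
For $r=1$ this is the usual Haag--Ruelle operator. Since $\partial_tw_t$ is a multiple of $\xi^r$,
\begin{equation}\label{null}
\partial_tA_t\in\cN,\qquad A_t-A\in\cN .
\end{equation}
A product $\psi_1\cdots\psi_n$ in the symmetric tensor algebra of $\cD_1$ is \emph{admissible} if the supports of the $\psi_j$ are pairwise disjoint. We then choose representatives $A_j$ whose transfers have disjoint spatial projections. Let $\cF$ be the span of the admissible products, with the Fock inner product induced by $\cD_1$.

\begin{theorem}\label{HR}
Let $W$ fulfil Axioms \ref{ax} and Condition \ref{iso}. There are a nondegenerate inner product space $\cD^\sharp\supset\cD$, to which the field and the Poincar\'e group extend, and linear maps $\cF\to\cD^\sharp$, $\Psi\mapsto\Psi^\ex$ for $\ex=\inn,\out$, with the following properties.

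\smallskip\noindent{\rm(i)} For an admissible product, $(\psi_1\cdots\psi_n)^{\out/\inn}$ is the limit of $A_{1,t}\cdots A_{n,t}\Psi_0$ as $t\to\pm\infty$. Matrix elements of any $B\in\cA$ between two such vectors converge as both times tend to infinity, jointly or in either order. The error decreases faster than any power of the smaller absolute time.

\smallskip\noindent{\rm(ii)} Both maps preserve the inner product and intertwine the Poincar\'e group. In particular, $\langle\Phi^\out,\Psi^\inn\rangle$ defines an invariant scattering matrix on $\cF$.

\smallskip\noindent{\rm(iii) (Asymptotic condition.)} Let $A$ represent $\psi$, let $\Psi=\psi_1\cdots\psi_n$ be admissible and let $\Phi\in\cD^\sharp$. As $t\to\pm\infty$,
\[
\langle\Phi,A_t^*\Psi^\ex\rangle\to\sum_j\langle\psi,\psi_j\rangle\Big\langle\Phi,\Big(\prod_{l\ne j}\psi_l\Big)^\ex\Big\rangle,
\qquad
\langle\Phi,A_t\Psi^\ex\rangle\to\langle\Phi,(\psi\Psi)^\ex\rangle .
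\]
For the second limit, the spatial projection of the transfer of $A$ must avoid those of the supports of the $\psi_j$.

\smallskip\noindent{\rm(iv) (Reduction formula.)} Let $\psi_1\cdots\psi_n$ be admissible, with representatives $f_j\in\cS(\R^d)$ of degree one. Put $\tau_n=\sum_\pi\theta_\pi W_n(x_{\pi1},\dots,x_{\pi n})$. Here the $\theta_\pi$ are smooth functions of the times with bounded derivatives and sum $1$, and $x^0_{\pi j}\ge x^0_{\pi(j+1)}-1$ for all $j$ on the support of $\theta_\pi$. Then
\begin{equation}\label{red}
\big\langle(\psi_1\cdots\psi_a)^\out,(\psi_{a+1}\cdots\psi_n)^\inn\big\rangle
=\lim_{t\to\infty}\tau_n\Big(\bigotimes_{j\le a}(f_{j,t}-f_{j,-t})^*\otimes\bigotimes_{j>a}(f_{j,-t}-f_{j,t})\Big).
\end{equation}

\smallskip\noindent{\rm(v)} Replace $w_t$ by $e^{i\xi t}$, and give both times in {\rm(i)} the same absolute value $t$. Then each matrix element is a polynomial in $t$ plus a rapidly decreasing term. All these matrix elements converge if and only if the shell is simple.
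\end{theorem}

For $r=1$ we have $w_t-w_{-t}=2\pi i\,\xi\cdot\sin(\xi t)/(\pi\xi)$. So \eqref{red} amputates the time-ordered function and restricts it to the mass shell, which is the LSZ prescription.

\begin{proof}
\emph{Step 1) Families.} We consider families $(X_t)_{t\ge1}$ in $\cA$ of bounded degree. A family is \emph{tempered} if each of its Schwartz seminorms grows at most polynomially, and \emph{rapid} if each is $O(t^{-N})$ for all $N$. It is \emph{negligible} if it is the sum of a family in $\cN$ and a rapid one. Negligible families remain negligible when multiplied from the left by tempered ones. If $Y$ is tempered and $X$ is negligible, there is a $\nu$ such that
\begin{equation}\label{neg}
|W(Y_sX_t)|\le C_N\,s^\nu t^{-N}\qquad\text{for all }N .
\end{equation}
A tempered family is \emph{concentrated} in a compact set $\Gamma\subset\R^d$ if, for each neighbourhood $\Gamma'$ of $\Gamma$, it differs by a rapid family from one whose kernels are supported in $t\Gamma'$ in every variable.

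Suppose $X$ and $Y$ are concentrated in spacelike separated sets. Then $[X_t,Y_t]$ is a rapid family plus a family in the closed locality ideal. Since this ideal is two-sided, $X$ and $Y$ can be exchanged anywhere in a product of tempered families, up to a negligible error. This gives the following principle.

\smallskip\noindent(R) \emph{Let $X_j,Y_j$ be concentrated in mutually spacelike sets $\Gamma_j$, and let $X_{j,t}-Y_{j,t}\in\cN$. Then $\prod_jX_{j,t}-\prod_jY_{j,t}$ is negligible.}

\smallskip\noindent Indeed, replace one factor at a time, after moving it to the right end.

The families $A_{\pm t}$ and $\partial_tA_{\pm t}$ are concentrated in $\pm\Gamma_A$, where
\[
\Gamma_A=\{(1,\bk/\omega):k\text{ in the transfer of }A\}.
\]
To see this, take $\chi\in C_c^\infty$ equal to $1$ on the transfer and supported close to it. Then $A_t$ is the integral of the translates of $A$ by $a$ against $(2\pi)^{-d}\int\chi w_te^{-ik\cdot a}dk$. The phase of this integral has gradient $(t-a^0,{\bf a}-t\bk/\omega)$. Integration by parts bounds it by $C_N(t+|a|)^{-N}$ for $a\notin t\Gamma'$. The Schwartz tails of $A$ contribute a rapid family.

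\emph{Step 2) The space $\cD^\sharp$.} Call a tempered $C^1$ family \emph{stationary} if its derivative is negligible. Let $X,Y$ be stationary. Integrating \eqref{neg} gives
\[
W(Y_s^*X_t)=W(Y_s^*X_s)+O(s^{-N})\qquad\text{uniformly in }t\ge s .
\]
By Hermiticity the analogous statement holds for $s\ge t$. The derivative of $W(Y_s^*X_s)$ is $O(s^{-N})$ as well. Hence $\langle Y,X\rangle=\lim W(Y_s^*X_t)$ exists in the sense stated in (i).

Let $\cD^\sharp$ be the space of stationary families modulo those orthogonal to all of them. Constant families embed $\cD$. Left multiplication by $\cA$ and Poincar\'e transformations preserve stationarity, and so they act on $\cD^\sharp$. Negligible stationary families represent $0$.

\emph{Step 3) Proof of (i).} The sets $\Gamma_{A_j}$ are disjoint and lie in the plane $x^0=1$, so they are mutually spacelike. In the derivative of $A_{1,\pm t}\cdots A_{n,\pm t}$, move the differentiated factor to the right end and use \eqref{null}. This shows that the family is stationary. We define $(\psi_1\cdots\psi_n)^\ex$ as its class. It is symmetric in the $\psi_j$. By (R) it does not depend on $r$ or on the representatives: compare any two choices with a third whose transfers lie very close to the supports.

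It remains to see that this defines a linear map on $\cF$. Given finitely many admissible products, take a fine smooth partition of unity $g_i(\bk)$ on the relevant momenta. The sum of $(g_{i_1}\psi_1\cdots g_{i_n}\psi_n)^\ex$ over all tuples for which the $g_{i_l}$ have pairwise disjoint supports is symmetric and multilinear on all of $\cD_1^n$. On the given products it agrees with our definition. So linear relations among them are respected.

\emph{Step 4) Proof of (ii) and (iii).} We claim that, up to a negligible family,
\begin{equation}\label{contr}
A_t^*\,A_{1,t}\cdots A_{n,t}=\sum_j\langle\psi,\psi_j\rangle\prod_{l\neq j}A_{l,t},
\end{equation}
and likewise for $-t$. By multilinearity we may assume that all transfers have very small spatial diameter. Then $\Gamma_A$ meets at most one $\Gamma_{A_j}$, and $\langle\psi,\psi_l\rangle=0$ for the other indices. If it meets none, move $A_t^*$ to the right end, where it lies in $\cN$ by (G). If it meets $\Gamma_{A_j}$, move $A_t^*A_{j,t}$ to the right end. The transfer of this product has energy below $m_0$, by our choice of $\epsilon$. By (G) and \eqref{null} it can be replaced by $\langle\psi,\psi_j\rangle$. This proves \eqref{contr}. Induction gives the Fock inner products.

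Let $Y$ and $X$ be families representing $\Phi$ and $\Psi^\ex$. As in Step 2, the matrix element of $A_{\pm t}$ or $A^*_{\pm t}$ between $\Phi$ and $\Psi^\ex$ differs by $O(t^{-N})$ from the one between $Y_t$ and $X_t$. So (iii) follows from \eqref{contr} and Step 3.

Translations commute with $w_t$. For a Lorentz transformation $\Lambda$, the transform of $A_{j,t}$ is concentrated in $\Lambda\Gamma_{A_j}$. Modulo $\cN$ it equals the operator \eqref{wave} built from the transform of $A_j$. If $\Lambda$ is close to $1$, both families are concentrated close to $\Gamma_{A_j}$, and (R) gives covariance. Admissibility is Lorentz invariant, so covariance extends along paths to the whole connected group.

\emph{Step 5) Proof of (iv).} Expand the tensor product in \eqref{red}. In each term one group of variables is concentrated at time $t$ and the other at time $-t$. Within each group the variables are mutually spacelike. Only permutations that put the later group on the left contribute more than $O(t^{-N})$. For these, locality makes the order within the groups irrelevant. So $\tau_n$ can be replaced by $W_n$ with the later group on the left.

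A factor $f_{j,-t}^*$ can now be moved to the right end, and a factor $f_{j,t}$ to the left end. Either gives zero by (G). The single remaining term converges to the left side of \eqref{red}.

\emph{Step 6) Proof of (v).} Modulo $\cN$ we have $e^{i\xi t}A=\sum_{j<r}(it)^j(\xi^jA)_t/j!$, and both sides are concentrated in $\Gamma_A$. Now apply (R) and (i). If the shell is simple, the polynomials are constant. If $\xi(P)\psi\ne0$, then $\langle B,e^{i\xi(P)t}\psi\rangle$ is a nonconstant polynomial for a suitable $B\in\cD_1$.
\end{proof}

\begin{remark}
The full form factor functional of \cite{AG} cannot be derived from these hypotheses. Let $d=4$, $D_1=(\partial/\partial\mu^2)^2\Delta^+_\mu|_{\mu=3m}$ and $D_2=\Delta^+_{2m}$, where $\Delta^+_\mu$ is the free two-point function. Let $W_2^T=\Delta^+_m$. Let $W_3^T$ be the sum of the six products $D_1D_2$ along paths through the three points, with each line oriented by the order of the arguments. Let the other truncated functions vanish. The axioms hold, and the shell $H_m$ is isolated and simple.

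Take nonnegative momentum space test functions supported near $-3p$, $p$ and $2p$, where $p\in H_m$, and positive at these points. Only the term $D_1(x_1-x_2)D_2(x_2-x_3)$ contributes. The factor $\chi_t(\out,k_2)$ produces the phase $t[\omega_{3m}(\bk_2+\bk_3)-\omega_{2m}(\bk_3)-\omega(\bk_2)]$. It has a nondegenerate maximum $0$ at $\bk_3=2\bk_2$. Stationary phase and the two mass derivatives give growth like $t^{2-3/2}$, with a nonzero coefficient.
\end{remark}

\section{Models with positive metric on scattering states}

From now on $d=4$. Put $\Sigma=H_m\cup\bar V_M^+$ with $M^2=3.2\,m^2$.

\begin{theorem}\label{finite}
There is a family $W^\lambda$, $0<\lambda\le1$, fulfilling Axioms \ref{ax} and Condition \ref{iso}, with spectrum in $\{0\}\cup\Sigma$, such that:

\smallskip\noindent{\rm(i)} The form factor functional exists, is Poincar\'e invariant and obeys {\rm(A5)}. The fields $\phi^\inn$ and $\phi^\out$ are free fields of mass $m$.

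\smallskip\noindent{\rm(ii)} The scattering matrix $S^\lambda$ conserves the particle number and differs from $1$.

\smallskip\noindent{\rm(iii)} For each $N$ there is a $\lambda_N>0$ such that, for $\lambda\le\lambda_N$, $S^\lambda$ is a contraction on the states with at most $N$ particles, of arbitrary energy. Equivalently, the metric is positive semidefinite on the sum of the corresponding spaces of in- and out-states.
\end{theorem}

\begin{theorem}\label{all}
There is a Wightman functional with spectrum in $\{0\}\cup\Sigma$ that fulfils all of Axioms \ref{ax} except the cluster property, and whose form factor functional exists, is Poincar\'e invariant and obeys {\rm(A5)}, such that the metric is positive semidefinite on
\[
\phi^\inn(\cA)\Psi_0+\phi^\out(\cA)\Psi_0 .
\]
Scattering is nontrivial: there are two-particle wave functions whose in- and out-states differ by a vector of strictly positive norm.
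\end{theorem}

We first describe the ingredients. To a spectral density $\rho$ we associate the kernels
\begin{equation}\label{lines}
\hat G^L=\theta(-k^0)\rho(k^2),\qquad \hat G^R=\theta(k^0)\rho(k^2),\qquad
\hat G^F=\frac{i}{2\pi}\int\frac{\rho(\mu^2)\,d\mu^2}{k^2-\mu^2+i0}.
\end{equation}
Fix a nonzero $\rho\ge0$ in $C_c^\infty(0.8\,m^2,\,0.9\,m^2)$. Let $\cT(k_1,\dots,k_4)$, $\sum k_l=0$, be the sum of the three box graphs $\int dq\prod_{j=1}^4\hat G^F(q_j)$ with this density. The masses are chosen so that two particles can always produce a pair of internal lines, while one particle cannot. We write $\delta^\pm_m(k)=\theta(\pm k^0)\delta(k^2-m^2)$. The next two statements are proved in Appendices A and B.

\begin{proposition}\label{four}
There is a tempered, Poincar\'e invariant, local and Hermitian four-point function $w_4$, with $k_4$, $k_3+k_4$ and $k_2+k_3+k_4$ in $\Sigma$ on the support of $\hat w_4$, for which the limits
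\[
\hat w^{a_1\cdots a_4}=\lim\hat w_4\prod_l\chi_{t_l}(a_l,k_l)
\]
exist jointly and in any order. They are Poincar\'e invariant, and are supported on the mass shells in their in- and out-variables. They are symmetric in adjacent variables that are both in or both out, and they vanish if all variables are in or all are out. Moreover,
\begin{equation}\label{amp}
\hat w^{\out,\out,\inn,\inn}=\cT\,\delta^-_m(k_1)\delta^-_m(k_2)\delta^+_m(k_3)\delta^+_m(k_4)\,\delta\Big(\sum k_l\Big).
\end{equation}
\end{proposition}

In the physical region let $s=4(m^2+k^2)$, where $k$ is the centre of mass momentum. Define the partial waves $\cT_\ell(s)=\frac12\int_{-1}^1P_\ell\,\cT\,d\cos\alpha$.

\begin{lemma}\label{waves}
Define $\vartheta>0$ by $2k\sinh(\vartheta/2)=\sqrt{1.4}\,m$. There are $c,C>0$ such that for all $s>4m^2$ and all even $\ell$
\[
|\cT_\ell(s)|\le Cs^{-1}e^{-\ell\vartheta},\qquad -\re\cT_\ell(s)\ge c\,s^{-2}e^{-2\ell\vartheta}.
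\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{finite}]
\emph{Step 1) The axioms.} Let $\hat W_2^T=\delta^-_m(k_1)\delta(k_1+k_2)$ and $W_4^T=\lambda w_4$, and let all other truncated functions vanish. Invariance, locality and Hermiticity pass to $W^\lambda$. Since $\Sigma+\Sigma\subset\bar V^+_M$, we obtain the stated spectrum and Condition \ref{iso}. The cluster property follows from locality and the gap by Ruelle's theorem, which does not use positivity (\cite{Ru}, \cite[Theorem XI.110]{RS}). The criterion of Section 2 gives (A5) for $W^\lambda$ and for its form factor functional. By Proposition \ref{four}, $\phi^\ex$ has the free commutator and the free vacuum expectation values. This proves (i).

\emph{Step 2) The scattering matrix.} In the scalar product of an out-state with an in-state, a truncated four-point factor is nonzero only if it joins two outgoing and two incoming particles. This follows from energy-momentum conservation. So on the $N$-particle space
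\begin{equation}\label{match}
S^\lambda=\sum_{\mathcal M}\ \prod_{\{i,j\}\in\mathcal M}(-\lambda K_{ij}),
\end{equation}
where $\mathcal M$ runs over the sets of disjoint pairs, including the empty set. By \eqref{amp}, the two-particle operator $K$ is diagonal in total momentum and angular momentum. Its eigenvalues are $-c_0(k/\sqrt s)\cT_\ell(s)$, with $c_0>0$ and $\ell$ even. By Lemma \ref{waves}, $K$ is bounded, normal and nonzero, and
\begin{equation}\label{dom}
K^*K\le C\,R,\qquad R=\tfrac12(K+K^*)\ge0 .
\end{equation}
This proves (ii).

\emph{Step 3) Positivity.} For $N$-particle vectors $\Phi,\Psi$ put $\varrho=\sum_{i<j}\langle\Psi,R_{ij}\Psi\rangle$ and
\[
e_N(\Phi,\Psi)=\|\Phi+\Psi\|^2+\varrho,\qquad
q_N^\lambda(\Phi,\Psi)=\|\Phi+S^\lambda\Psi\|^2+\|\Psi\|^2-\|S^\lambda\Psi\|^2 .
\]
Then $q^\lambda_N$ is the indefinite square of $\Phi^\out+\Psi^\inn$. The form $e_N$ is positive semidefinite and does not depend on $\lambda$.

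By \eqref{dom} and normality, $\|K_{ij}\Psi\|^2=\|K^*_{ij}\Psi\|^2\le C\varrho$. Hence $\|(S^\lambda-1)\Psi\|^2=O(\lambda^2\varrho)$. Each term of \eqref{match} with at least two pairs has expectation value $O(\lambda^2\varrho)$, as we see by moving one factor to the left vector. The constants depend only on $N$. Therefore
\[
\|\Psi\|^2-\|S^\lambda\Psi\|^2=2\lambda\varrho+O(\lambda^2\varrho).
\]
Also $\|\Phi+S^\lambda\Psi\|^2\ge\frac12\|\Phi+\Psi\|^2-\|(S^\lambda-1)\Psi\|^2$. So there are constants $C_N$ and a decreasing sequence $\lambda_N\in(0,\frac12]$ with
\begin{equation}\label{forms}
|q_N^\lambda|\le C_Ne_N\quad(\lambda\le1),\qquad q_N^\lambda\ge\lambda e_N\quad(\lambda\le\lambda_N).
\end{equation}
Taking $\Phi=-S^\lambda\Psi$ shows that $S^\lambda$ is a contraction. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
We choose numbers $z_1=1$ and $z_j\ge4z_{j-1}$ below, and put
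\[
p_j=z_j^{1/2-j},\qquad W_n=\Big(\sum_jp_j\Big)^{-1}\sum_{j\ge1}p_j\,z_j^{n/2}\,W_n^{\lambda_j}.
\]
We have $\sum_jp_jz_j^{n/2}<\infty$ for every $n$, and $W_n^\lambda$ is a polynomial in $\lambda$. So $W_n$ is a finite linear combination of the coefficients of this polynomial. All linear axioms, the spectrum and the existence of the form factor functional are inherited. The criterion of Section 2 gives (A5).

In the $j$-th summand the asymptotic fields are $z_j^{1/2}$ times free fields. A polynomial in these fields applied to the vacuum has as its $N$-particle component $z_j^{N/2}$ times a vector valued polynomial in $z_j$. Different particle numbers are orthogonal. It therefore suffices to prove, for each $N$ and each polynomial $X(z)$ with values in pairs of $N$-particle vectors, that
\[
\sum_jp_jz_j^N\,q_N^{\lambda_j}(X(z_j))\ge0 .
\]
By \eqref{forms} this follows from
\begin{equation}\label{need}
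C_N\sum_{\nu<N}p_\nu z_\nu^N\,e_N(X(z_\nu))\le\sum_{j\ge N}\lambda_jp_jz_j^N\,e_N(X(z_j)).
\end{equation}
There is nothing to prove for $N\le1$, where $q_N^\lambda=e_N$.

Let $X$ have degree $D$. Lagrange interpolation at $z_N,\dots,z_{N+D}$ gives $X(z)=\sum_jL_j(z)X(z_j)$. For $0\le z\le z_{N-1}$, the factors of $L_j$ with $i>j$ are at most $(1-4^{j-i})^{-1}$ in modulus. Those with $i<j$ are at most $2z_{j-1}/z_j$. Thus
\[
|L_j(z)|\le c_1\,(2z_{j-1}/z_j)^{j-N}
\]
with an absolute constant $c_1$, whatever the degree. By the Cauchy--Schwarz inequality, $e_N(X(z))\le\sum_j2^j|L_j(z)|^2e_N(X(z_j))$. So \eqref{need} holds provided that, for $2\le N\le j$,
\[
C_N\,2^jc_1^2\Big(\frac{2z_{j-1}}{z_j}\Big)^{2(j-N)}\sum_{\nu<N}p_\nu z_\nu^N\ \le\ \lambda_j\,z_j^{1/2-(j-N)} .
\]
Given $z_1,\dots,z_{j-1}$, these finitely many inequalities hold for all large $z_j$. This fixes the sequence.

Finally, $q_2^\lambda(-\Psi,\Psi)=2\lambda\langle\Psi,R\Psi\rangle>0$ for every $\lambda$ and every $\Psi\ne0$, by Lemma \ref{waves}. So scattering is nontrivial.
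\end{proof}

\section{Obstructions to unitarity}

In this section $S$ is a translation invariant operator on Fock space that equals $1$ on the vacuum and on one-particle states. Its truncated amplitudes are defined as in \cite{AG}. No assumption on the mass shell is needed.

\begin{proposition}\label{poly}
Suppose the truncated amplitudes with $n\ge3$ particles are $2\pi iM_n$ times the on-shell and momentum conservation terms, where $M_n$ is real, symmetric and even under $k\to-k$. If $\|S\|\le1$, then $S=1$. In particular, Condition 4.1 of \cite{AG} admits no nontrivial unitary scattering matrix.
\end{proposition}

\begin{proof}
Suppose $S=1$ on states with fewer than $r$ particles. Then all truncated amplitudes with $n\ge3$ and fewer than $r$ incoming particles vanish. The compression of $S$ to $r$-particle states is therefore $1+iH$, where $H$ has the kernel given by $M_{2r}$. The hypotheses make $H$ symmetric. Since $\|(1+iH)\Psi\|^2=\|\Psi\|^2+\|H\Psi\|^2$, we get $H=0$. A contraction whose compression to a subspace is $1$ equals $1$ on that subspace. Now use induction on $r$.
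\end{proof}

The next argument is the easy case of Marcinkiewicz' theorem on characteristic functions.

\begin{proposition}
If $\|S\|\le1$ and only finitely many truncated amplitudes are nonzero, then $S=1$.
\end{proposition}

\begin{proof}
For the exponential vectors $\mathsf e(f)=\sum_n(n!)^{-1/2}f^{\otimes n}$ we have $\langle\mathsf e(\bar zg),S\mathsf e(wf)\rangle=e^{Q(z,w)}$. Here $Q$ is the generating function of the truncated amplitudes, which is a polynomial. The bound $\|S\|\le1$ gives $\re Q\le\frac12(|z|^2\|g\|^2+|w|^2\|f\|^2)$. Hence $Q$ has degree at most two. By polarization, all truncated amplitudes with $n\ge3$ vanish.
\end{proof}

Thus the thresholds $\lambda_N$ in Theorem \ref{finite} must tend to zero.

\appendix
\section{Proof of Proposition \ref{four}}

\emph{Step 1) Regularized lines.} Write $\rho(\mu^2)=\int\beta(\tau)e^{i\tau\mu^2}d\tau$ with $\beta\in\cS(\R)$. Then $\hat G^F=\int_0^\infty\beta(\tau)e^{i\tau k^2}d\tau$. Replace $\beta$ by $\beta(\tau)(1-e^{-i\Lambda\tau})^2$. This replaces $\rho$ by the real density $\rho(\cdot)-2\rho(\cdot-\Lambda)+\rho(\cdot-2\Lambda)$. The Feynman function becomes a constant times
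\[
\int_0^\infty\beta(\tau)(1-e^{-i\Lambda\tau})^2\tau^{-2}e^{-ix^2/4\tau}d\tau ,
\]
which is a bounded continuous function of $x^2$. The Wightman function $D$, with transform $\hat G^L$, equals the Feynman function for $x^0>0$ and its conjugate for $x^0<0$. So $D$ is bounded and invariant, $\overline{D(x)}=D(-x)$, and $D(x)=D(-x)$ for spacelike $x$.

We use these lines for the box. For the external legs we use the same regularization of a smooth probability density $\sigma$ supported near $m^2$.

\emph{Step 2) Bogoliubov's formula.} Consider eight points $x_l,y_l$, $1\le l\le4$, and the three graphs consisting of a four-cycle on the $y_l$ and the legs $x_ly_l$. For a word in which each point occurs once, let $Z$ be the sum over these graphs of $\prod D(z-z')$. The product runs over the lines, and $z$ is the endpoint that stands further left. The value of $Z$ does not change when adjacent spacelike separated letters are exchanged, and it is conjugated when the word is reversed.

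Let $T(\cdot)$ arrange points by decreasing time. With commuting real variables $h_l$, $h_l^2=0$, put
\[
\mathsf S=\sum_{I\subset\{1,\dots,4\}}i^{|I|}h^I\,T(y_I),\qquad
\mathsf R(x)=\mathsf S^{-1}\sum_Ii^{|I|}h^I\,T(x,y_I).
\]
Let $w$ be the coefficient of $h_1h_2h_3h_4$ in $Z(\mathsf R(x_1)\cdots\mathsf R(x_4))$, integrated over the $y_l$ with an adiabatic cutoff $g(\eta y)$, $g(0)=1$, $\eta\to0$.

For distinct times, $\mathsf S$ is the time-ordered product of the $1+ih_ly_l$. Hence $\mathsf R(x)=\mathsf S_x^{-1}x\,\mathsf S_x$, where $\mathsf S_x$ contains the points earlier than $x$. This expression is invariant under reversal combined with conjugation, which gives Hermiticity. If $x,x'$ are spacelike, we evaluate in a frame in which they are simultaneous. Then $\mathsf R(x)\mathsf R(x')=\mathsf S_x^{-1}xx'\,\mathsf S_x$, which gives locality. Both identities hold for almost every configuration, so they survive the integration.

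\emph{Step 3) Momentum space.} Expand $\mathsf S^{-1}$ as a geometric series. The integrand becomes a finite sum of products of time-ordered blocks. A line inside a block is a Feynman line, and a line between blocks is a Wightman line. Up to one positive constant, which we drop, each term gives
\begin{equation}\label{term}
\pm\,\hat V(k)\prod_{l=1}^4\hat G^{\kappa_l}_\sigma(k_l)\ \delta\Big(\sum k_l\Big).
\end{equation}
Here $\kappa_l=F,L,R$ according as $x_l$ is in the block of $y_l$, to its left or to its right. The function $\hat V$ is the sum of the three loop integrals.

Each $\hat V$ is smooth with polynomially bounded derivatives. If the $y_l$ lie in several blocks, the loop contains Wightman lines of both orientations. The loop momentum is then confined to the intersection of a forward and a backward cone, and the integrand is smooth. If they lie in one block, each loop integral is a constant times
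\[
\int_{\R_+^4}\Big(\prod_j\beta(\tau_j)(1-e^{-i\Lambda\tau_j})^2\Big)\Big(\sum_j\tau_j\Big)^{-2}e^{iQ_\tau(k)}d\tau ,
\]
where $Q_\tau$ is a real quadratic form with coefficients $O(|\tau|)$. This integral converges absolutely, with all its derivatives, also without the regulator. So the limit $\eta\to0$ exists and is given by \eqref{term}, which is Poincar\'e invariant. By the Riemann--Lebesgue lemma and dominated convergence we may then let $\Lambda\to\infty$. In the one-block case this gives $\hat V=\cT$.

The sum of the $k_l$ to the right of a gap between two blocks equals the sum of the momenta of the lines crossing that gap, and each of these lies in the forward cone. Since the graphs are connected, this has two consequences. A term vanishes if a nonempty block stands to the left of all the $x_l$, or to the right of all of them. Further, across a gap between two $x_l$ there runs either a single leg, or at least two lines of total mass at least $M$.

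\emph{Step 4) Sharp legs.} Let $\hat G^\kappa_\mu$ be the kernels \eqref{lines} for the density $\delta(\cdot-\mu^2)$. For $f\in\cS(\R^4)$ put $g(y)=\int\hat G^\kappa_\mu(k)f(k)e^{ik\cdot y}dk$. As functions of time and spatial momentum the kernels are $e^{\mp i\omega_\mu x^0}/2\omega_\mu$ for $\kappa=L,R$ and $e^{-i\omega_\mu|x^0|}/2\omega_\mu$ for $\kappa=F$. So the spatial Fourier transform of $g(y^0,\cdot)$ has the form $\sum_\pm e^{\pm i\omega_\mu y^0}u_\pm(y^0,\bk)$, with $u_\pm(y^0,\cdot)$ bounded in $\cS(\R^3)$ uniformly in $y^0$. Plancherel's theorem and the dispersive estimate \cite[Theorem XI.17]{RS} give
\begin{equation}\label{L4}
\|g(y^0,\cdot)\|_{L^4}^4\le\|g(y^0,\cdot)\|_{L^2}^2\|g(y^0,\cdot)\|_{L^\infty}^2\le C(1+|y^0|)^{-3}\|f\|^4
\end{equation}
for some Schwartz norm. Thus $g\in L^4(\R^4)$, and $g$ depends continuously on $\mu$ by dominated convergence.

On product test functions, $\prod_l\hat G^{\kappa_l}(k_l)\,\delta(\sum k_l)$ is $(2\pi)^{-4}\int g_1g_2g_3g_4\,dy$. By H\"older's inequality and the kernel theorem it converges in $\cS'$ as $\sigma\to\delta(\cdot-m^2)$. So does \eqref{term}. We define $w_4$ as the limit of $w$. It is invariant, local and Hermitian, and it has the required support by Step 3.

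\emph{Step 5) Asymptotic limits.} The multipliers $\chi_t$ do not change $\hat G^L_m$ and $\hat G^R_m$. On the support of $\chi^+$ we have $\hat G_m^F=\frac i{2\pi}(k^0+\omega)^{-1}(\xi+i0)^{-1}$. Also $\frac i{2\pi}\int e^{i\xi x^0}(\xi+i0)^{-1}d\xi=\theta(-x^0)$. So the function $g$ belonging to $\hat G^F_m\chi^+e^{i\xi t}f$ has the spatial transform $e^{i\omega y^0}u(y^0+t,\bk)$. Here $u(x^0,\cdot)$ is bounded in $\cS(\R^3)$. It tends to $0$ as $x^0\to+\infty$, and to the value of $f/2\omega$ on $H_m$ as $x^0\to-\infty$. For $\chi^-$ the two ends are exchanged.

The bound \eqref{L4} is therefore uniform in $t$, and in $L^4$
\[
\hat G^F_m\chi_t(\out,\cdot)\to\hat G^L_m,\qquad \hat G^F_m\chi_t(\inn,\cdot)\to\hat G^R_m .
\]
By H\"older's inequality the limits $\hat w^{a_1\cdots a_4}$ exist, jointly and in any order. They are sums of terms \eqref{term} with invariant kernels, and all in- and out-legs are on the mass shell.

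The substitution $F\to L$ moves $x_l$ to the left of its block, and $F\to R$ moves it to the right. So $\mathsf R(x)$ is replaced by $\mathsf S^{-1}x\,\mathsf S$ for an out-variable and by $x$ for an in-variable. No line joins two of the $x_l$, so adjacent variables of the same type commute. By Step 3, a factor $\mathsf S^{\pm1}$ at either end of the word can be replaced by $1$. Hence the functions with four equal labels vanish. For the labels $(\out,\out,\inn,\inn)$ we are left with $Z(x_1x_2\,\mathsf S\,x_3x_4)$. Since $i^4=1$, this is \eqref{amp}. \qed

\section{Proof of Lemma \ref{waves}}

We set $m=1$ and $\kappa^2=1.4$. All internal squared masses lie in $(0.8,0.9)$, and all bounds below are uniform in these masses.

\emph{The upper bound.} Up to a constant, $\cT$ is an average over the masses $m_1,\dots,m_4$ of $B(s,t)+B(s,u)+B(t,u)$. Here $t=-4k^2\sin^2(\alpha/2)$, $u=-4k^2\cos^2(\alpha/2)$, and $B$ is the scalar box integral. With Feynman parameters in the ratio $x:rv:(1-x):r(1-v)$ it reads
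\[
B(s,t)=\int_0^1\!dx\int_0^1\!dv\int_0^\infty\frac{r\,dr}{(a+br+cr^2)^2},
\]
\[
a=\mu_1^2-sx(1-x)-i0,\qquad c=\mu_2^2-tv(1-v),\qquad b=\mu_1^2+\mu_2^2-1\ge0.6 ,
\]
where $\mu_1^2=xm_1^2+(1-x)m_3^2$ and $\mu_2^2=vm_2^2+(1-v)m_4^2$.

Let $|\im\alpha|\le\vartheta$. Then $-t=(q+i\kappa')^2$ with $q$ real and $|\kappa'|\le\kappa$, and the same holds for $-u$. For $X\ge3.2$,
\[
\frac{|\im(X-t)|}{\re(X-t)}\le\frac{2\kappa|q|}{X-\kappa^2+q^2}\le\frac{\kappa}{\sqrt{X-\kappa^2}}<1 .
\]
Taking $X=\mu_2^2/v(1-v)$ shows that $|\arg c|<\pi/4$ and that $|c|\ge{\rm const}\,(1+|t|v(1-v))$.

For real $\alpha$, the prescription $-i0$ allows us to rotate $r$ to the ray $\arg r=-\pi/4$. The rotated integral continues analytically to $|\im\alpha|\le\vartheta$. Indeed, for either sign of $a$, the three terms of the denominator lie in a sector of opening $3\pi/4$, so their sum is comparable to $|a|+|r|+|c||r|^2$. For $B(t,u)$ the same comparison holds without rotation. Now
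\[
\int_0^\infty\frac{r\,dr}{(|a|+r+|c|r^2)^2}=\int_0^\infty\frac{r\,dr}{(1+r+|ac|r^2)^2}\le|ac|^{-3/4}\int_0^\infty\frac{dr}{r^{1/2}(1+r)^{5/4}} .
\]
At $x=\frac12$ we have $a\le-s/40$. So the two zeros of $a$ are at least $\sqrt{0.1}$ apart, and $\int|a|^{-3/4}dx\le Cs^{-3/4}$. Also $\int|c|^{-3/4}dv\le C(1+|t|)^{-3/4}$. Since $\max(|t|,|u|)\ge2k^2$, we obtain
\[
|\cT|\le Cs^{-3/4}\big[(1+|t|)^{-3/4}+(1+|u|)^{-3/4}\big].
\]
We have $|t|\ge4k^2\sin^2(\re\alpha/2)$, and similarly for $u$. So the $L^2$ norm of $\cT$ over a period of the lines $\im\alpha=\pm\vartheta$ is at most $Cs^{-3/4}(1+k)^{-1/2}\le C/s$.

Write $\cT=\sum_nc_ne^{in\alpha}$, with $c_{-n}=c_n$. Then $\sum|c_n|^2e^{2|n|\vartheta}\le C/s^2$. The terms with $|n|<\ell$ form a polynomial in $\cos\alpha$ of degree less than $\ell$, and $|P_\ell|\le1$. Hence
\[
|\cT_\ell|\le C\Big(\sum_{|n|\ge\ell}|c_n|^2\Big)^{1/2}\le Cs^{-1}e^{-\ell\vartheta}.
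\]

\emph{The lower bound.} Evaluate the coefficient of $h_1h_2h_3h_4$ in $\mathsf S^{-1}\mathsf S=1$ on the box lines, and remove the regulator. Here $\mathsf S^{-1}$ is anti-time-ordered, so its lines are the conjugate Feynman lines. This is the cutting rule: $2\re\cT$ is a signed sum over the cuts of the three boxes.

A particle of mass $1$ cannot produce two internal lines. So in the physical region only the two-line cuts of $B(s,t)$ and $B(s,u)$ in the $s$-channel survive, and they enter $2\re\cT$ with a minus sign. On even partial waves they are equal. Let $a,b$ now denote the masses of the cut lines and $p$ their centre of mass momentum. The addition theorem for spherical harmonics gives
\begin{equation}\label{cut}
-\re\cT_\ell=c_2\int\rho(a^2)\rho(b^2)\frac p{\sqrt s}\Big(\int\rho(\mu^2)F_\ell\,d\mu^2\Big)^2da^2db^2,\qquad c_2>0,
\end{equation}
where $F_\ell$ is the partial wave of the exchanged propagator of mass $\mu$:
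\[
F_\ell=\frac12\int_{-1}^1\frac{P_\ell(x)\,dx}{E-2kpx}=\frac{Q_\ell(z)}{2kp},\qquad z=\frac E{2kp},\qquad E=k^2+\bar p^{\,2}+\mu^2 .
\]
Here $\bar p^{\,2}=s/4-(a^2+b^2)/2$ and $p^2=\bar p^{\,2}+(a^2-b^2)^2/4s$. In particular $p\ge k$ and $p^2\ge s/40$. We compute
\[
E^2-4k^2p^2=\Big(1+\mu^2-\frac{a^2+b^2}2\Big)^2+4k^2\mu^2-\frac{k^2(a^2-b^2)^2}s .
\]
The right side is positive and at most $1.21+3.6k^2$. Hence $z>1$ and
\[
z^2-1\le\frac{1.21+3.6k^2}{4k^4}\le\frac23\cdot\frac{1.96+5.6k^2}{4k^4}=\frac23\sinh^2\vartheta .
\]
Now use Heine's formula $Q_\ell(z)=\int_0^\infty(z+\sqrt{z^2-1}\cosh v)^{-\ell-1}dv$, and keep only the interval on which $\cosh^2v\le\frac32$. There the bracket is at most $e^\vartheta$, and $2kp$ times the bracket is at most $Cs$. So $F_\ell\ge c\,s^{-1}e^{-\ell\vartheta}$. Inserting this into \eqref{cut} finishes the proof. \qed

\end{document}
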